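\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\N}{\mathscr N}
\newcommand{\Cl}{\mathscr C}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{$\SL_2(\C)$ Floer homology and ribbon cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Daemi, Lidman, Vela-Vick and Wong that the $\SL_2(\C)$ Floer homology of Abouzaid and Manolescu is monotone under ribbon homology cobordism. We construct such a cobordism from $Y_-$ to $Y_+$ for which the graded group $\HP^*(Y_-)$ does not embed in $\HP^*(Y_+)$ (Theorem~\ref{thm.floer}). We also show that a character variety of arbitrarily large dimension can collapse to a finite set along a ribbon homology cobordism (Theorem~\ref{thm.collapse}).

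The main tool is a general position theorem for Dehn twists along discs (Theorem~\ref{thm.moving}). As a further application, the $\PSL_2(\C)$ character variety of any finitely generated perfect group is, up to finitely many points, that of an integer homology sphere (Theorem~\ref{thm.realize}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let $Y_-$ and $Y_+$ be closed, connected, oriented $3$-manifolds. A cobordism $W$ from $Y_-$ to $Y_+$ is a \emph{ribbon homology cobordism} if both inclusions $Y_\pm\subset W$ induce isomorphisms on integral homology and $W$ is built from $Y_-\times[0,1]$ with $1$- and $2$-handles only.

Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} proved that the instanton and Heegaard Floer homologies of $Y_-$ are then summands of those of $Y_+$. They conjectured the same for the $\SL_2(\C)$ Floer homology $\HP^*$ of Abouzaid and Manolescu \cite{AM}. This is a $\Z$-graded abelian group, defined as the hypercohomology of a perverse sheaf on the variety of irreducible $\SL_2(\C)$ characters. Our main result is a counterexample.

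\begin{thm}\label{thm.floer}
There is a ribbon homology cobordism from a rational homology sphere $Y_-$ to a rational homology sphere $Y_+$, with one $1$-handle and one $2$-handle, such that
$$\rank \HP^{-4}(Y_+)<\rank \HP^{-4}(Y_-).$$
\end{thm}

The theorem concerns the graded groups. We make no claim about their total ranks.

For a compact connected Lie group, every representation of $\pi_1Y_-$ extends over $W$, so the dimension of the representation variety cannot drop from $Y_-$ to $Y_+$ \cite{DLVW}. For the $\SL_2(\C)$ character variety $X(Y)$ it can drop by any amount.

\begin{thm}\label{thm.collapse}
For every $d$ there is a ribbon homology cobordism between integer homology spheres, with one $1$-handle and one $2$-handle, such that $\dim X(Y_-)\geq d$ and $X(Y_+)$ is finite.
\end{thm}

In both theorems $Y_-$ is built with the help of a realization result.

\begin{thm}\label{thm.realize}
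Let $Q$ be a finitely generated perfect group. There are an integer homology sphere $M$ and a surjection $\pi_1M\to Q$ such that all but finitely many conjugacy classes of homomorphisms $\pi_1M\to\PSL_2(\C)$ factor through $Q$.
\end{thm}

\subsection{Resonance and general position}
Our cobordisms have fundamental group
$$\pi_1W=\langle \pi_1Y_-,\,t\mid txt^{-1}=yt\rangle$$
for suitable $x,y\in\pi_1Y_-$. The equation has exponent sum $\pm1$ in $t$. Even so, it has no solution in $\PSL_2(\C)$ when $x$ and $y$ are rotations of the plane through $\pi/3$ and $-\pi/3$ about distinct points. Section~\ref{sec.resonance} gives groups for which every non-trivial representation contains such a pair. This lets us prevent whole components of $X(Y_-)$ from extending over $W$.

The harder task is to control $Y_+$. Its fundamental group surjects onto $\pi_1W$, and in general it has many more representations. We show that, after a homotopy of the attaching circle of the $2$-handle, only finitely many of the extra characters remain.

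The homotopy regards $Y_+$ as a union of two handlebodies and reglues them by high powers of Dehn twists along discs. These twists do not lie in an algebraic group, so Kleiman's transversality theorem does not apply. Instead we replace the twists, one at a time, by Goldman's twist flows. This fails on the locus where the twisting curve has holonomy of finite order. Proposition~\ref{prop.span} supplies enough twisting curves to deal with that locus.

\subsection{Connection to ribbon concordance and other literature}
Extension of representations in compact groups rests on the theorem of Gerstenhaber and Rothaus \cite{GR}. Gordon \cite{Gor} applied it to ribbon concordance, and it is central to Agol's proof \cite{Ag} that ribbon concordance is a partial order. The monotonicity of Floer homology goes back to Zemke \cite{Ze}.

The passage from a Dehn twist to its flow, with traces of simple curves as coordinates, is the method of Goldman and Xia \cite{GX}. Zariski closures of mapping class group orbits of $\SL_2$ characters are studied by Salehi Golsefidy and Tamam \cite{GT}. Lemma~\ref{lem.orbit} is a statement of the same kind for first order deformations, and we prove it directly. Kapovich and Millson \cite{KM} showed that representation schemes of $3$-manifold groups have essentially arbitrary singularities. Theorem~\ref{thm.realize} says nothing about scheme structure, but it accounts for every component of positive dimension.

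\section{Background}

{\bf Conventions:} Varieties are complex, and $G=\SL_2(\C)$. A representation takes values in $G$ unless we say otherwise. Surfaces are compact, connected and oriented, and a \emph{curve} on a surface is a simple closed curve. Two curves are \emph{dual} if they cross exactly once. The group $\Mod(S)$ consists of the mapping classes fixing $\partial S$ pointwise, and $\tau_c$ is the Dehn twist about $c$. We write $S-c$ for $S$ cut along $c$.

\subsection{Dense representations}
A representation is \emph{dense} if its image is Zariski dense. This is a Zariski open condition. A subgroup of $\PSL_2(\C)$ which is not dense fixes a point of $\mathbb P^1$, preserves a pair of points, or is one of $A_4$, $S_4$, $A_5$. Thus if a finitely generated group has finite abelianization of odd order, its non-dense representations have only finitely many characters.

\begin{lemma}\label{lem.six}
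Any generating set of a dense subgroup of $\PSL_2(\C)$ has a subset of at most six elements generating a dense subgroup.
\end{lemma}
\begin{proof}
Start with two generators which do not commute. A non-abelian subgroup fixes at most one point and preserves at most one pair. After adding two more generators it does neither. If it is now finite, two further generators suffice, since a strict chain among $A_4,S_4,A_5$ has at most two terms.
\end{proof}

\subsection{Curves and traces}
We use the following consequence of the standard generating sets for mapping class groups \cite[Section 4.4]{FM}.

\begin{lemma}\label{lem.gen}
Let $S_1$ be a connected surface of genus at least $2$, obtained from $S$ by cutting along a curve or along an arc with both ends on one boundary circle. Let $d$ be a curve crossing the cut once. Then $\Mod(S)$ is generated by $\tau_d$ and the twists about non-separating curves of $S_1$.
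\end{lemma}

For a curve $c$ we write $\tr_c(\rho)=\tr\rho(c)$.

\begin{lemma}\label{lem.traces}
Let $S$ have genus at least $2$ and two boundary circles, and let $c\subset S$ be non-separating. The ring of invariant functions on $\Hom(\pi_1S,G)$ is generated by traces of non-separating curves, each of which is dual to $c$ or has even intersection number with $c$.

In particular, if $\rho$ is irreducible and $u\in H^1(S;\operatorname{ad}\rho)$ is non-zero, then $d\tr_e(u)\neq0$ for some non-separating curve $e$.
\end{lemma}
\begin{proof}
Present $S$ as a disc with $r\geq5$ bands, $r$ odd, whose ends occur in the cyclic order $1,\dots,r,1',\dots,r'$. Let $x_i$ be the loop through the band from $i$ to $i'$. The ring is generated by the traces of $x_i$, $x_ix_j$ and $x_ix_jx_k$ with $i<j<k$ \cite{GM}. By the Cayley--Hamilton identity we may use instead
$$x_i,\qquad x_ix_j^{-1},\qquad x_ix_j^{-1}x_k .$$
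These are represented by curves. Each has odd intersection number with some $x_l$, so it is non-separating.

After a homeomorphism we may assume $c=x_1x_2^{-1}$. A listed curve using exactly one of the bands $1,2$ is dual to $c$, and the others have even intersection number with $c$. The last assertion holds because $H^1(S;\operatorname{ad}\rho)$ is the tangent space of the character variety.
\end{proof}

\subsection{Twist flows}
Let $\Sigma$ be closed of genus $g\geq2$. The irreducible locus of $\Hom(\pi_1\Sigma,G)$ is smooth of dimension $6g-3$, and its tangent vectors are cocycles. Cup product and the trace form give a symplectic form $\Omega$ on $H^1(\Sigma;\operatorname{ad}\rho)$ \cite{Go84}.

Let $c$ be a curve, and let $z\in G$ commute with $\rho(c)$. Cutting the flat bundle along $c$ and regluing by $z$ gives a representation $z\cdot_c\rho$. It depends algebraically on $z$ and $\rho$, and $\tau_c^n\rho=\rho(c)^n\cdot_c\rho$. Let $\xi_c$ be the cocycle obtained by differentiating in $z$, in the direction of the traceless part of $\rho(c)$. With a suitable normalization of $\Omega$, Goldman's formula \cite{Go86} reads
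\begin{equation}\label{eq.goldman}
\Omega(\xi_c,u)=d\tr_c(u).
\end{equation}

\subsection{$\SL_2(\C)$ Floer homology}
Let $X_\irr(Y)$ be the irreducible locus in the character scheme of $\pi_1Y$. Abouzaid and Manolescu \cite{AM} construct a perverse sheaf on $X_\irr(Y)$, and $\HP^*(Y)$ is its hypercohomology. Locally, $X_\irr(Y)$ is the critical scheme of a holomorphic function, and the sheaf is isomorphic to the perverse sheaf of vanishing cycles of that function.

Let $P$ be this sheaf tensored with $\Q$. The Euler characteristic of its stalks is the Behrend function $\nu$ of $X_\irr(Y)$ \cite[Section 1]{Be}. The value of $\nu$ at a point depends only on the completed local ring. It is multiplicative on products, and equals $(-1)^n$ at a smooth point of dimension $n$. At an isolated critical point it is the Milnor number, so it is positive.

\begin{lemma}\label{lem.hp}
\begin{enumerate}
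\item[(i)] Suppose a connected component of $X_\irr(Y)$ has smooth, simply connected reduction of dimension $n$, and $\nu$ is constant on it. Then it contributes $|\nu|$ to the rank of $\HP^{-n}(Y)$.
\item[(ii)] If $\dim X_\irr(Y)\leq n$, then $\rank\HP^{-n}(Y)\leq\sum_Z|\nu(Z)|$. Here $Z$ runs over the irreducible components of dimension $n$, and $\nu(Z)$ is the value at a general point.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The stalkwise Euler characteristic determines the characteristic cycle \cite[Chapter IX]{KS}. On our component this cycle is therefore a multiple of the zero section. Since $P$ is perverse, it is a local system of rank $|\nu|$ placed in degree $-n$. The local system is trivial because the component is simply connected.

(ii) Choose a closed set $T$ of dimension less than $n$ whose complement $U$ is smooth of pure dimension $n$, with $P|_U$ a local system in degree $-n$. If $i$ is the inclusion of $T$, then $i^!P$ lies in degrees greater than $-n$. Hence $\mathbb H^{-n}(P)$ injects into $\mathbb H^{-n}(P|_U)$.
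\end{proof}

\section{Resonant pairs}\label{sec.resonance}

\begin{defi}
A pair $(x,y)$ in $\PSL_2(\C)$ is \emph{resonant} if it is conjugate to
$$x(z)=q(z-z_0)+z_0,\qquad y(z)=q^{-1}z,$$
where $q^2-q+1=0$ and $z_0\in\C\smallsetminus\{0\}$.
\end{defi}

\begin{lemma}\label{lem.resonance}
If $(x,y)$ is resonant, then $txt^{-1}=yt$ has no solution $t\in\PSL_2(\C)$.
\end{lemma}
\begin{proof}
Note that $q^{-1}=1-q$. Suppose $u=txt^{-1}=yt$, and put $p=t(\infty)$ and $p'=t(z_0)$. Then $u$ fixes $p$ and $p'$, with multiplier $q$ at $p'$. Moreover
$$u(\infty)=y(p),\qquad u(z_0)=y(p').$$
If $p'$ is $0$ or $\infty$, then $u(z_0)=p'=u(p')$, so $z_0=p'$, which is false. Thus $p'\neq0,\infty$.

If $p=\infty$, then $u(z)=qz+(1-q)p'$, and the second equation gives $z_0=0$. If $p\neq\infty$, then
$$\frac{u(z)-p'}{u(z)-p}=q\,\frac{z-p'}{z-p}.$$
Setting $z=\infty$ gives $(1-q)p-p'=-q^2p$, so $p'=0$. Both cases are contradictions.
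\end{proof}

Let $\omega$ be a primitive twelfth root of unity. For $d\geq0$ put
$$R_d=\Z[\omega,\tfrac1{30},s_1^{\pm1},\dots,s_d^{\pm1}].$$
Let $Q_d\subset\SL_2(R_d)$ be generated by $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and the matrices $E(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ with $a\in R_d$. It contains $D(s)=\operatorname{diag}(s,s^{-1})$ for every unit $s$. Set
$$x_0=E(1)D(\omega),\qquad y_0=D(\omega)^{-1}.$$

\begin{prop}\label{prop.Q}
The group $Q_d$ is finitely generated and perfect, and its character variety has dimension at least $d$. Every non-trivial homomorphism $\rho\colon Q_d\to\PSL_2(\C)$ sends $(x_0,y_0)$ to a resonant pair and has infinite image. For $d=0$ there are finitely many such $\rho$ up to conjugacy.
\end{prop}
\begin{proof}
The ring $R_d$ is a finite module over the subring generated by the squares of $\omega,30,s_1,\dots,s_d$ and their inverses. Since $D(s)E(a)D(s)^{-1}=E(s^2a)$, this gives finite generation. The identities
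$$w=E(1)\cdot wE(1)w^{-1}\cdot E(1),\quad [D(2),w]=D(4),\quad [D(4),E(a)]=E(15a)$$
show that $Q_d$ is perfect and normally generated by $E(1)$. Ring homomorphisms $R_d\to\C$ give representations on which the traces of the $D(s_i)$ vary independently.

Let $\rho$ be non-trivial, so that $\rho E(1)\neq1$. The element $\rho E(1/15)$ is conjugate to its fourth power. Hence it is trivial, parabolic, or of order $3$ or $5$. Its fifteenth power $\rho E(1)$ is therefore parabolic. After conjugation,
$$\rho E(a)(z)=z+\theta(a),$$
where $\theta$ is additive and $\theta(1)=1$. Each $\rho D(s)$ normalizes these translations. So it is affine with slope $\theta(s^2)$, and $\theta(s^2a)=\theta(s^2)\theta(a)$. Since $\omega^4-\omega^2+1=0$, the slope $q=\theta(\omega^2)$ satisfies $q^2-q+1=0$. Thus $(\rho x_0,\rho y_0)$ is resonant.

Now let $d=0$. The elements $r$ with $\theta(ra)=\theta(r)\theta(a)$ for all $a$ form a subring. It contains $\Z[\frac1{30}]$, $\omega^2$ and $2\omega^3=(1+\omega^3)^2$. Hence $\theta$ is one of the four ring homomorphisms $R_0\to\C$. The involution $\rho(w)$ does not fix $\infty$, since $Q_0$ is perfect. After conjugating by a translation it has the form $z\mapsto-\kappa/z$. As $wE(1)$ has order $3$, we get $\kappa=1$. So $\theta$ determines $\rho$.
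\end{proof}

\section{Meridians and trace coordinates}\label{sec.span}

\textbf{Background hypotheses.} In this section and the next, $\Sigma$ is a closed surface of genus $g$, and $a_1,\dots,a_m$ are disjoint curves with connected complement, where $m\geq9$. A \emph{meridian} is a curve which bounds a disc in the compression body obtained by attaching $2$-handles along the $a_i$. Let $\D$ be the set of meridians. Let $R^*$ be the Zariski open set of dense representations of $\pi_1\Sigma$ for which some $\rho(a_i)$ is non-central. It is preserved by twists about meridians, since these preserve the normal closure of the $a_i$.\\

Our goal is the following statement.

\begin{prop}\label{prop.span}
Let $V\subset R^*$ be closed, irreducible and invariant under conjugation, with $\dim V<6g-3$. Let $\D_V$ be the set of meridians $c$ for which $\xi_c$ is not everywhere tangent to the smooth locus of $V$. At a general point of $V$, a tangent vector to $V$ killed by $d\tr_c$ for all $c\in\D_V$ is a coboundary.
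\end{prop}

\subsection{Irreducibility of orbit closures}
Put $\Lambda=\C[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$. A homomorphism $\hat\rho\colon\pi_1\Sigma\to\SL_2(\Lambda)$ amounts to a triple $(\rho,u,v)$, where $\rho$ is a representation and $u,v$ are cocycles. Let $a$ be a non-separating curve through the base point, and let $S=\Sigma-a$. Then $\Mod(S)$ acts on the variety of triples.

\begin{lemma}\label{lem.orbit}
Let $O$ be a closed irreducible set of triples whose stabilizer in $\Mod(S)$ has finite index. Suppose that $\rho|_{\pi_1S}$ is dense at some point of $O$, and that $\tr_e(\rho)$ is non-constant on $O$ for some non-separating $e\subset S$. Then $O$ is invariant under $\Mod(S)$.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer. Let $\N$ be the set of non-separating curves $e\subset S$ with $\tr_e(\rho)$ non-constant on $O$. It is $H$-invariant. Call a point of $O$ \emph{very general} if $\rho|_{\pi_1S}$ is dense and no $\rho(e)$ with $e\in\N$ has a root of unity as an eigenvalue. Such points are Zariski dense.

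\emph{Step 1: $\tau_e\in H$ for all $e\in\N$.} At a very general point, $\hat\rho(e)$ is conjugate to a diagonal matrix with first entry $\lambda(1+\delta)$. Here $\lambda$ is not a root of unity and $\delta$ is nilpotent. The Zariski closure of $\langle\hat\rho(e)\rangle$ is therefore connected, so it is also the closure of $\langle\hat\rho(e)^n\rangle$ for each $n>0$. Taking $n$ with $\tau_e^n\in H$ gives $\tau_e\hat\rho\in O$.

For the remaining steps, fix a very general point.

\emph{Step 2: two curves and an arc.} Take $e\in\N$. Choose a subsurface of $S-e$ of genus at least $2$ with two boundary circles, one of them parallel to $e$. By Lemma~\ref{lem.traces}, some non-separating curve $e'$ of this subsurface lies in $\N$. Then $S-e-e'$ is connected.

Consider the embedded arcs from $e$ to $e'$ with interior disjoint from both. Together with $e$ and $e'$, they generate the fundamental groupoid of $S$ on one point of each curve. As $\rho|_{\pi_1S}$ preserves no pair of lines, one such arc $p$ does not transport the pair of eigenlines of $\rho(e)$ to that of $\rho(e')$.

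A regular neighborhood of $e\cup p\cup e'$ is a pair of pants. Two of its boundary circles are parallel to $e$ and $e'$. Call the third $c$. The complement $S_1$ of the pair of pants is connected of genus at least $2$, and $c$ is non-separating.

\emph{Step 3: $H$ contains $\Mod(S-c)$.} Close up $p$ by any embedded arc $p'$ in $S_1$, to get a curve $d$ dual to both $e$ and $e'$. Write the two holonomies as matrices $(p_{ij})$ and $(p'_{ij})$ in eigenbases. The trace of $\tau_e^n\tau_{e'}^{n'}d$ is a combination of the four monomials $\lambda^{\pm n}\lambda'^{\pm n'}$, with coefficients $p_{ij}p'_{ji}$.

If $d\notin\N$, then by Step 1 this trace is independent of $n$ and $n'$, so all four coefficients vanish. Since $(p'_{ij})$ is invertible, $(p_{ij})$ is then diagonal or antidiagonal. This contradicts the choice of $p$. Hence $d\in\N$ for every choice of $p'$.

Given a non-separating curve $k\subset S_1$, choose $p'$ crossing $k$ once. Then $d$ and $\tau_kd$ lie in $\N$, and so does $k=\tau_d\tau_kd$. Step 1 and Lemma~\ref{lem.gen} give $\Mod(S-c)\subset H$. In particular all non-separating curves of $S-c$ lie in $\N$.

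\emph{Step 4: some curve dual to $c$ lies in $\N$.} Suppose not, and let $f$ be dual to $c$. It is also dual to some non-separating $k\subset S-c$. The trace of $\tau_k^nf$ has the form $\alpha\lambda^n+\beta\lambda^{-n}$ and is independent of $n$. Thus $\tr\rho(f)=0$.

Let $\chi\colon\pi_1S\to\{\pm1\}$ record the parity of the intersection number with $c$. By Lemma~\ref{lem.traces}, $\rho$ and $\chi\rho$ have the same character on $\pi_1S$, so they are conjugate. The conjugating element is non-central and commutes with $\rho(\ker\chi)$. This contradicts density.

Steps 1, 3 and 4 and Lemma~\ref{lem.gen} show that $H=\Mod(S)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.span}}
Suppose the conclusion fails. Over a smooth dense open subset of $V$ we have two vector bundles of cocycles. The first, $E$, is the common kernel in $TV$ of the $d\tr_c$ with $c\in\D_V$. The second, $F$, is the $\Omega$-orthogonal of $TV$. Both strictly contain the coboundaries. The total space $\hat V$ of $E\oplus F$ is an irreducible variety of triples. By \eqref{eq.goldman},
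\begin{equation}\label{eq.product}
d\tr_c(u)\cdot d\tr_c(v)=0\quad\text{on }\hat V,\text{ for every }c\in\D.
\end{equation}
Fix $(\rho_0,u_0,v_0)\in\hat V$ such that neither $u_0$ nor $v_0$ is a coboundary.

\emph{Choice of a handle.} Some $\rho_0(a_i)$ is non-central. Replace each $a_j$ with central holonomy by a band sum with a parallel copy of $a_i$. The new curves are disjoint meridians with connected complement, and all have non-central holonomy. Place them in distinct handles of a standard system of one-holed tori $T_1,\dots,T_g$, with $a_i\subset T_i$.

By Lemma~\ref{lem.six}, six of the tori already generate a dense subgroup. As $m\geq9$, there is a set $I$ of three indices $i\leq m$ such that $\rho_0$ is dense on the complement of $\bigcup_{i\in I}T_i$.

Suppose a cocycle is a coboundary on both $\Sigma-a_i$ and $\Sigma-a_j$, for distinct $i,j\in I$. The two primitives agree on the overlap, where $\rho_0$ is dense, so the cocycle is a coboundary on $\Sigma$. Hence for some $i\in I$ both $u_0$ and $v_0$ restrict to non-zero classes on $S=\Sigma-a_i$. Write $a=a_i$ and $T=T_i$. Let $c=\partial T$, and let $b\subset T$ be dual to $a$.

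\emph{The orbit closure.} Let $O$ be an irreducible component, containing $\hat V$, of the Zariski closure of $\Mod(S)\hat V$. Its stabilizer has finite index. Since $u_0$ is tangent to $V$, Lemma~\ref{lem.traces} gives a non-separating curve of $S$ with non-constant trace on $O$. By Lemma~\ref{lem.orbit}, $O$ is $\Mod(S)$-invariant.

Every image of $c$ under $\Mod(S)$ is a band sum of two parallel copies of $a$, so it is a meridian. Thus \eqref{eq.product} holds for $c$ on all of $O$. By irreducibility one factor vanishes identically. The rest of the argument is symmetric in $u$ and $v$, so assume that $d\tr_c(u)=0$ on $O$.

Let $e\subset S$ be non-separating. At a very general point of $O$, let $\lambda(1+\delta_1\epsilon_1+\delta_2\epsilon_2)$ be an eigenvalue of $\hat\rho(e)$. The trace of $\tau_e^nc$ is a Laurent polynomial in the $n$th power of this eigenvalue. Its $\epsilon_1$-coefficient vanishes for all $n$, which gives an identity
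$$\sum_k(A'_k+kn\delta_1A_k)\lambda^{kn}=0\qquad(n\in\Z).$$
Here $\sum_kA_k\lambda^{kn}=\tr\rho(\tau_e^nc)$. It follows that $\delta_1\sum_kkA_k=0$. Up to non-zero factors, $\delta_1$ is $d\tr_e(u)$ and $\sum_k kA_k$ is $d\tr_c(\xi_e)$. Therefore
$$d\tr_e(u)\cdot d\tr_c(\xi_e)=0\quad\text{on }O.$$

By Lemma~\ref{lem.traces}, the first factor is non-zero at $(\rho_0,u_0,v_0)$ for some $e$. As $\Mod(S)$ is transitive on non-separating curves, this factor vanishes identically on $O$ for no $e$. So by \eqref{eq.goldman}, $d\tr_e(\xi_c)=0$ on $O$ for every non-separating $e\subset S$.

\emph{The contradiction.} Consider the dense open subset of $O$ on which $\rho$ is irreducible on $\Sigma\smallsetminus T$. There $\xi_c$ is a coboundary on $S$, by Lemma~\ref{lem.traces}. We may represent $\xi_c$ by the cocycle which vanishes on $\pi_1(\Sigma\smallsetminus T)$ and is the coboundary of the traceless part of $\rho(c)$ on $\pi_1T$. By irreducibility this cocycle vanishes on all of $\pi_1S$, and in particular on $a$. So $\rho(a)$ commutes with $\rho(c)$, and hence with $\rho(bab^{-1})$.

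This is a closed condition, so it holds throughout $O$. Consequently $\rho_0(b')$ preserves the line spanned by the traceless part of $\rho_0(a)$, for every $b'\in\Mod(S)b$. The loops $b'$ and $a$ generate $\pi_1\Sigma$. This contradicts the density of $\rho_0$. \qed

\section{General position}

Let $\Gamma$ be the group generated by the twists about meridians.

\begin{thm}\label{thm.moving}
Let $A,A'\subset R^*$ be closed and invariant under conjugation, each of dimension at most $3g$. There is $\gamma\in\Gamma$ such that $\gamma A\cap A'$ consists of finitely many conjugacy classes.
\end{thm}

\subsection{From twists to flows}
\begin{defi}
A \emph{family} is an irreducible $G$-variety $B$ with an equivariant morphism $f\colon B\to R^*$. Its \emph{support} is the closure of $f(B)$. A closed irreducible subset $Z\subset B$ is \emph{moving} if the character of $f$ is non-constant on $Z$.
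\end{defi}

Given a family $B$ and a meridian $c$, put $T=\tr_c\circ f$ and consider
$$\{(b,\alpha,\beta)\mid \alpha^2+T(b)\alpha\beta+\beta^2=1\}\subset B\times\C^2 .$$
The equation says that $\alpha+\beta\rho(c)$ has determinant $1$, where $\rho=f(b)$. Put
$$f^c(b,\alpha,\beta)=(\alpha+\beta\rho(c))\cdot_c\rho .$$
Write $z^n\equiv\alpha_n+\beta_nz$ modulo $z^2-Tz+1$. This defines sections $\sigma_n(b)=(b,\alpha_n,\beta_n)$, and $f^c\sigma_n=\tau_c^nf$.

The variety above is irreducible unless $T$ is constantly $2$ or $-2$. In that case it has two components, and all $\sigma_n$ with $n$ even lie in the same one. Let $B^c$ be the part of the component containing $\sigma_0$ which maps into $R^*$. Then $B^c$ is a family of dimension $\dim B+1$. Its support contains the support $V$ of $B$, and is strictly larger if $c\in\D_V$.

\begin{lemma}\label{lem.onestep}
Given finitely many families, a meridian $c$ and a closed set $A\subset R^*$, there is an even integer $n$ with the following property. If $Z$ is a moving subset of one of the families $B$ and $\tau_c^nf(Z)\subset A$, then one of the following holds.
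\begin{enumerate}
\item[(i)] There is a moving $Z'\subset B^c$ with $f^c(Z')\subset A$ and $\dim Z'>\dim Z$.
\item[(ii)] The function $\tr_c\circ f$ is constant on $Z$, and $f(Z)\subset A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the finitely many irreducible components $Z'$ of the sets $(f^c)^{-1}(A)$. Call $Z'$ exceptional if it lies in $\sigma_n(B)$ for two different even values of $n$. In that case there is $N>0$ with $z^N\equiv1$ modulo $z^2-Tz+1$ along $Z'$, so $T$ is constant on $Z'$.

Choose an even $n$ divisible by all these $N$, such that $\sigma_n(B)$ contains no non-exceptional component. The set $\sigma_n(Z)$ lies in some component $Z'$, which is moving. If $Z'$ is exceptional, then $\tau_c^nf=f$ on $Z$ and (ii) holds. Otherwise $\sigma_n(Z)$ lies in a proper closed subset of $Z'$, and (i) holds.
\end{proof}

Given meridians $c_1,\dots,c_r$ and $I\subset\{1,\dots,r\}$, let $(B^I,f^I)$ be obtained by applying the construction for each $c_i$ with $i\in I$, in increasing order. Then $\dim B^I=\dim B+|I|$. The support of $B^I$ contains that of $B^{c_i}$ for $i=\min I$.

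\begin{lemma}\label{lem.block}
Given finitely many families, meridians $c_1,\dots,c_r$ and a closed set $A\subset R^*$, there is $\delta\in\Gamma$ with the following property. If $Z\subset B$ is moving and $\delta f(Z)\subset A$, then there are a set $I$ and a moving $Z'\subset B^I$ with
$$f^I(Z')\subset A,\qquad\dim Z'\geq\dim Z+|I|.$$
If $I$ is empty, then $Z'=Z$ and every $\tr_{c_i}\circ f$ is constant on $Z$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Apply the statement for $c_2,\dots,c_r$ to all the families $B$ and $B^{c_1}$, obtaining $\delta'$. Then apply Lemma~\ref{lem.onestep} to $c_1$ and $\delta'^{-1}A$, and put $\delta=\delta'\tau_{c_1}^n$. Alternative (i) leads to a set $I$ containing $1$, and alternative (ii) to one which does not.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.moving}}
A \emph{test} is a family $B$ together with an integer $k\leq3g-3$, its \emph{level}. A closed set \emph{passes} the test if every moving $Z\subset B$ which maps into it has $\dim Z\leq\dim B-k$. We claim that for any finite set of tests, some translate $\gamma A$ passes all of them.

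The claim implies the theorem. Take as tests the components of $A'$, at level $3g-3$. A moving component of $\gamma A\cap A'$ would then have dimension at most $3$. But it is invariant under conjugation, so it has dimension at least $4$.

We prove the claim by induction on the highest level $k$. If $k\leq0$ there is nothing to prove. For fixed $k$, we use descending induction on the least dimension of the support of a test of level $k$, and then induction on the number of distinct supports of that dimension at level $k$. Let $V$ be one of these supports.

Let $V_0\subset V$ be a dense invariant open set, and let $B$ be a test of level $k$ with support $V$. The \emph{boundary tests} of $B$ are the components of $f^{-1}(V\smallsetminus V_0)$, at level $k-1$. They have dimension less than $\dim B$. So a set which passes them satisfies the required bound for all moving $Z\subset B$ with $f(Z)\cap V_0=\emptyset$.

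Suppose first that $\dim V=6g-3$. Choose $V_0$ so that, for each such test $B$, all fibers over $V_0$ have dimension $\dim B-\dim V$. If $f(Z)\subset\gamma A$ meets $V_0$, then
$$\dim Z\leq3g+\dim B-(6g-3)\leq\dim B-k,$$
whatever $\gamma$ is. We may therefore replace these tests by their boundary tests, and conclude by induction.

Now suppose $\dim V<6g-3$. By Proposition~\ref{prop.span}, we can choose $c_1,\dots,c_r\in\D_V$ and a smooth $V_0$ such that the common kernel of the $d\tr_{c_i}$ on $TV_0$ consists of coboundaries. If $f(Z)$ meets $V_0$ and all $\tr_{c_i}\circ f$ are constant on $Z$, then $Z$ is not moving.

Replace every test $B$ by the tests $B^I$, for all $I$, at the same level. Make one exception: if $B$ has level $k$ and support $V$, use its boundary tests in place of $B^\emptyset$. Then $V$ no longer occurs as a support at level $k$. Every new support at that level has dimension greater than $\dim V$. By induction, some $\gamma'A$ passes the new tests.

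Apply Lemma~\ref{lem.block} to $\gamma'A$ and the old families. Let $B$ be an old test of level $l$, and let $Z\subset B$ be moving with $f(Z)\subset\delta^{-1}\gamma'A$. If the resulting $B^I$ is one of the new tests, then
$$\dim Z+|I|\leq\dim Z'\leq\dim B+|I|-l.$$
Otherwise $I$ is empty and $B$ has level $k$ and support $V$. Then $f(Z)$ misses $V_0$, and the boundary tests give the bound. Thus $\delta^{-1}\gamma'A$ passes all the old tests. \qed

\section{Surgery with few representations}

Write $N(L)$ for the result of surgery on a framed link $L$ in a closed, connected, oriented $3$-manifold $N$.

\begin{prop}\label{prop.surgery}
Let $k_1,\dots,k_r\in\pi_1(N\smallsetminus L)$ be products of conjugates of meridians of $L$ and their inverses. Let $\Pi$ be the quotient of $\pi_1N(L)$ by their normal closure. There are a framed link $L'$ homotopic to $L$ and a surjection $\pi_1N(L')\to\Pi$ such that all but finitely many conjugacy classes of dense representations of $\pi_1N(L')$ send its kernel into $\{\pm1\}$.

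If each product has exponent sum zero in the meridians of each component, then $H_1(N(L'))\cong H_1(N(L))$.
\end{prop}
\begin{proof}
Joining small meridian discs of $L$ by bands, we represent the $k_i$ by the boundaries of disjoint embedded discs. In each disc choose a tree containing its intersection with $L$. Let $H$ be a regular neighborhood of a connected graph made of $L$, these trees and further arcs. Then $H$ is a handlebody containing disjoint proper discs $D_i$ whose boundaries represent the $k_i$. By attaching $1$-handles away from these discs, we arrange that the closure $H'$ of $N\smallsetminus H$ is a handlebody too.

Now stabilize the splitting once next to each $D_i$, and replace $D_i$ by its band sum with the cocore of the new handle. This does not change the class of $\partial D_i$ in $\pi_1(N\smallsetminus L)$. Stabilize further, adding the new cocores to the list, until there are at least nine discs. The curves $a_i=\partial D_i$ have connected complement in $\Sigma=\partial H$, so we are in the setting of Section~\ref{sec.span}.

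Since $H$ is obtained from a tubular neighborhood of $L$ by attaching $1$-handles, the surgered manifold $H(L)$ is a handlebody. The representations of $\pi_1\Sigma$ which extend over $H(L)$ form a variety of dimension $3g$, as do those which extend over $H'$. Let $A$ and $A'$ be their intersections with $R^*$, and take $\gamma$ from Theorem~\ref{thm.moving}.

Twists about meridians extend to twists along discs in $H$. So $\gamma$ is induced by a homeomorphism $\tilde\gamma$ of $H$ which is homotopic to the identity. Let $L'=\tilde\gamma(L)$, with the induced framing. Then $N(L')$ is obtained from $H(L)$ and $H'$ by changing the gluing by $\gamma$.

The map $\gamma$ acts trivially on $\pi_1\Sigma$ modulo the normal closure of the $a_i$. Hence the quotient of $\pi_1N(L')$ by the $a_i$ is again $\Pi$. A dense representation of $\pi_1N(L')$ which is non-central on some $a_i$ lies in $\gamma A\cap A'$. This proves the first assertion.

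Under the last hypothesis, each $D_i$ has algebraic intersection number zero with every component of $L$, and so with every component of $L'$. The $a_i$ are then null-homologous in both $N(L)$ and $N(L')$. Both first homology groups equal $H_1(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.realize}]
Choose generators $g_1,\dots,g_s$ of $Q$, and write each $g_i$ as a product $w_i$ of commutators in them. A $4$-dimensional handlebody for the presentation $\langle g_i\mid g_i=w_i\rangle$ is a homology ball. Its boundary $M_0$ is a homology sphere whose fundamental group surjects onto that of the handlebody, and hence onto $Q$.

By the Hilbert basis theorem, the kernel of $\pi_1M_0\to Q$ contains finitely many elements such that any homomorphism to $\PSL_2(\C)$ which kills them factors through $Q$. Write $M_0=S^3(L)$. Since $\pi_1M_0$ is perfect, these elements lift to the commutator subgroup of $\pi_1(S^3\smallsetminus L)$. Proposition~\ref{prop.surgery} gives a homology sphere $M=S^3(L')$.

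Every homomorphism $\pi_1M\to\PSL_2(\C)$ lifts to $G$. The non-dense ones are trivial or have image $A_5$, so they form finitely many classes. The theorem follows.
\end{proof}

\begin{prop}\label{prop.cobordism}
Suppose $H_1(Y_-)$ is finite of odd order, and let $x,y\in\pi_1Y_-$. There is a ribbon homology cobordism $W$ from $Y_-$ to some $Y_+$, with one $1$-handle and one $2$-handle, such that
$$\pi_1W=\langle\pi_1Y_-,\,t\mid txt^{-1}=yt\rangle$$
and $X(Y_+)$ is the union of $X(W)$ and a finite set.
\end{prop}
\begin{proof}
After attaching a $1$-handle, the upper boundary is $N=Y_-\#(S^1\times S^2)$. Let $L\subset N$ be a framed knot representing $txt^{-2}y^{-1}$. Apply Proposition~\ref{prop.surgery} with $k_1$ a meridian of $L$, and attach the $2$-handle along $L'$. The relator has exponent sum $-1$ in $t$, so $W$ is a homology cobordism.

The group $\Pi$ is $\pi_1W$. The surjection $\pi_1Y_+\to\Pi$ is induced by inclusion, since both are determined by $\pi_1\Sigma\to\pi_1N$. It embeds $X(W)$ in $X(Y_+)$ as a closed subset.

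The non-dense characters of $\pi_1Y_+$ are finite in number. All but finitely many dense classes factor through $\pi_1W$ after projection to $\PSL_2(\C)$. Since $H^2(W;\Z/2)$ and $H^1(Y_+;\Z/2)$ vanish, they factor through $\pi_1W$ before projection as well.
\end{proof}

\section{The counterexamples}

\textbf{Background hypotheses.} Let $M$ and $\phi\colon\pi_1M\to Q_d$ be given by Theorem~\ref{thm.realize}. For $x\in G$ define
$$\psi_x\colon G\to G,\qquad\psi_x(t)=txt^{-2}.$$
Our equation reads $\psi_x(t)=y$. The map $\psi_1$ is an isomorphism, so $\psi_x$ is dominant for $x$ in a dense open set.

\subsection{Choice of the coefficients}
As $\pi_1M$ is perfect, each non-trivial representation $\rho$ of it is irreducible. By Proposition~\ref{prop.Q}, it is of exactly one of three types.
\begin{enumerate}
\item[(I)] Its projection to $\PSL_2(\C)$ factors through $\phi$.
\item[(II)] Its projection has image $A_5$.
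\item[(III)] It is dense, and not of type (I).
\end{enumerate}
Representations of type (I) exist. Those of types (II) and (III) form finitely many conjugacy classes, and we fix a representative of each.

\begin{lemma}\label{lem.choice}
There are $x,n\in\pi_1M$ with $\phi(x)=x_0$ and $\phi(n)=1$ such that:
\begin{enumerate}
\item[(a)] $\rho(x)=\pm1$ for $\rho$ of type \textup{(II)};
\item[(b)] $\psi_{\rho(x)}$ is dominant and $\rho(n)$ is non-central for $\rho$ of type \textup{(III)}.
\end{enumerate}
Moreover, given a dense open set $U_\rho\subset G$ for each representative of type \textup{(III)}, there is $y\in\pi_1M$ with $\phi(y)=y_0$ and $\rho(y)\in U_\rho$ for all of them.
\end{lemma}
\begin{proof}
The joint projective image of the representations of type (II) is a power of $A_5$. By Proposition~\ref{prop.Q}, $Q_d$ has no quotient $A_5$, so $\ker\phi$ maps onto this joint image. Hence some lift of $x_0$ satisfies (a).

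Let $K\subset\ker\phi$ be the subgroup of finite index which is central in all representations of type (II). For $\rho$ of type (III), $\rho(\ker\phi)$ is a non-central normal subgroup of a dense group. So it is dense, and so is $\rho(K)$.

Take the Zariski closure of the joint image of $K$ under the representatives of type (III). Its identity component is irreducible and maps onto each factor $G$. Thus every coset of $K$ in $\pi_1M$ contains an element whose images lie in prescribed dense open sets. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.collapse}]
Take $Y_-=M$, so that $\dim X(Y_-)\geq d$. Choose $x$ and $y$ as in Lemma~\ref{lem.choice}, with $U_\rho$ an open set over which $\psi_{\rho(x)}$ has finite fibers. Let $W$ be given by Proposition~\ref{prop.cobordism}.

By Proposition~\ref{prop.Q} and Lemma~\ref{lem.resonance}, no representation of type (I) extends to $\pi_1W$. The trivial representation and those of type (II) extend uniquely. Those of type (III) extend in finitely many ways. So $X(W)$ is finite, and hence so is $X(Y_+)$.
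\end{proof}

\subsection{An irreducibility lemma}
Let $\Cl\subset G$ be the conjugacy class of elements of order $3$. It is the quotient of $G$ by a maximal torus, so it is smooth and simply connected of dimension $2$. For $n\in G$ put
$$p_n(b_1,b_2)=b_1nb_1^{-1}\,b_2nb_2^{-1}.$$

\begin{lemma}\label{lem.fiber}
Suppose $\psi_x$ is dominant and $n$ is non-central. Let $B$ be a component of $\Hom(\Z/3,G)^2=(\{1\}\sqcup\Cl)^2$, and put
$$F_y=\{(b,t)\in B\times G\mid\psi_x(t)=y\,p_n(b)\}.$$
For general $y$ we have $\dim F_y\leq\dim B$. If $B=\Cl^2$, then for general $y$ the variety $F_y$ is irreducible of dimension $4$, and $d\psi_x$ is invertible at its general point.
\end{lemma}
\begin{proof}
We apply Kleiman's theorem \cite{Kl} to the action of $G$ on itself by translation. For general $y$, the variety $F_y$ is empty or of pure dimension $\dim B$. The same theorem, applied to the critical locus of $\psi_x$, shows that the part of $F_y$ where $d\psi_x$ is singular has smaller dimension.

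Now let $B=\Cl^2$. For general $b\in\Cl$, the trace is not locally constant on the coset of the centralizer of $n$ through $b$. So $b\mapsto bnb^{-1}$ maps $\Cl$ dominantly to the conjugacy class of $n$. The product of this class with itself is irreducible and invariant under conjugation, with non-constant trace. Hence $p_n$ is dominant.

The $F_y$ are the fibers of the dominant map $\Phi(b,t)=\psi_x(t)p_n(b)^{-1}$. Let $G'\to G$ be the normalization of $G$ in the algebraic closure of $\C(G)$ inside $\C(B\times G)$. Let $\Delta$ be its branch divisor. Likewise, let $\Delta_\psi$ be the branch divisor of the normalization of $G$ in the finite field extension defined by $\psi_x$.

For every $b$, the dominant map $\Phi(b,\cdot)$ factors through $G'$. Therefore $\Delta\,p_n(b)\subset\Delta_\psi$. As $p_n$ is dominant, $\Delta$ is empty. By purity of the branch locus and the simple connectivity of $G$, we get $G'=G$. So the general fiber of $\Phi$ is irreducible.
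\end{proof}

\subsection{Proof of Theorem~\ref{thm.floer}}
Take $d=0$. By Proposition~\ref{prop.Q}, $X(M)$ is finite. For each non-trivial class $\rho$, let $A_\rho$ be the Artinian local ring of the character scheme of $M$ at $\rho$. Let $\nu_\rho>0$ be the value of the Behrend function there. Put
$$Y_-=M\,\#\,L(3,1)\,\#\,L(3,1),$$
and let $b_1,b_2$ generate the two free factors $\Z/3$ of $\pi_1Y_-$.

The irreducible representations of $\pi_1M$ form a principal $\PSL_2(\C)$-bundle over $X_\irr(M)$, and this bundle is trivial over $\Spec A_\rho$. Hence each $\Spec A_\rho\times\Cl^2$ is a connected component of $X_\irr(Y_-)$. Lemma~\ref{lem.hp}(i) gives
\begin{equation}\label{eq.lower}
\rank\HP^{-4}(Y_-)\ \geq\sum_{\rho\text{ of type (I), (II), (III)}}\nu_\rho .
\end{equation}

Choose $x$, $n$ and $y$ as in Lemma~\ref{lem.choice}. For $U_\rho$ take an open set on which Lemma~\ref{lem.fiber} holds for $\rho(x)$, $\rho(n)$ and all four components $B$. Apply Proposition~\ref{prop.cobordism} to the elements
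$$x\qquad\text{and}\qquad y'=y\,b_1nb_1^{-1}\,b_2nb_2^{-1}$$
of $\pi_1Y_-$. We sort the representations of $\pi_1W$ by their restriction $\rho$ to $\pi_1M$.

\begin{itemize}
\item If $\rho$ is trivial, then $t=1$. We get the characters of $\Z/3*\Z/3$, which form a set of dimension $1$.
\item If $\rho$ has type (I), then $\rho(n)=\pm1$. So $(x,y')$ maps to a resonant pair for all values of $b_1$ and $b_2$, and there is no representation.
\item If $\rho$ has type (II), then $\psi_{\rho(x)}$ is an isomorphism, and $t$ is determined by $b_1$ and $b_2$.
\item If $\rho$ has type (III), then the characters are parametrized by the varieties $F_{\rho(y)}$ of Lemma~\ref{lem.fiber}.
\end{itemize}

Since $X(Y_+)$ differs from $X(W)$ by a finite set, $\dim X_\irr(Y_+)\leq4$. There is one irreducible component $Z_\rho$ of dimension $4$ for each class $\rho$ of type (II) or (III), and there are no others.

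Let $\sigma$ be a general point of $Z_\rho$. The cellular cochain complex of $(W,Y_-)$ with coefficients in $\operatorname{ad}\sigma$ has one copy of $\mathfrak{sl}_2$ in each of the degrees $1$ and $2$. Its differential is identified with $d\psi_{\rho(x)}$, which is invertible at $\sigma(t)$. Thus $H^*(W,Y_-;\operatorname{ad}\sigma)=0$. By Lefschetz duality, $H^*(W,Y_+;\operatorname{ad}\sigma)=0$ too.

Restriction from $W$ to either end is therefore an isomorphism on the tangent and obstruction spaces for deformations of $\sigma$. It follows that the character schemes of $Y_-$, $W$ and $Y_+$ have isomorphic completed local rings at $\sigma$. In particular $\nu(Z_\rho)=\nu_\rho$. Lemma~\ref{lem.hp}(ii) gives
\begin{equation}\label{eq.upper}
\rank\HP^{-4}(Y_+)\ \leq\sum_{\rho\text{ of type (II), (III)}}\nu_\rho .
\end{equation}
There is at least one class of type (I), so \eqref{eq.lower} and \eqref{eq.upper} prove the theorem. \qed

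\end{document}
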